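\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\def\u{\mathbf{u}}
\def\d{\,\mathrm{d}}
\def\eps{\varepsilon}

\begin{document}

\title{Critical mass, exact expanding rate and collapse for the 3D spherically symmetric Navier-Stokes-Poisson free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spherically symmetric viscous gaseous stars with pressure $\rho^\gamma$, $\frac65<\gamma\le\frac43$, and a stress-free vacuum boundary. For $\gamma=\frac43$, global weak solutions exist up to and including the Chandrasekhar mass. Above this mass every weak solution collapses in finite or infinite time, whatever its energy. For $\gamma<\frac43$ a similar dichotomy holds at and below the energy of the Lane-Emden star. Below the thresholds the star is asymptotically self-similar, and its radius is asymptotic to an identified constant times $t^{1/(3\gamma)}$.
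\end{abstract}

\section{Introduction and Main Results}

A viscous star moving under its own gravity is modelled by the compressible Navier-Stokes-Poisson (NSP) system in $\mathbb R^3$,
\begin{equation}\label{nsp}
\left\{\begin{array}{l}
\rho_t+\dv(\rho\u)=0,\\
(\rho\u)_t+\dv(\rho\u\otimes\u)+\nabla\rho^\gamma=\mu\Delta\u+(\lambda+\mu)\nabla\dv\u+\rho\nabla\Phi,\\
-\Delta\Phi=4\pi\rho ,
\end{array}\right.
\end{equation}
with constant viscosities $\mu>0$ and $2\mu+3\lambda\ge0$. We put $\nu=\lambda+2\mu$ and assume $\frac65<\gamma\le\frac43$. The non-rotating steady states are the Lane-Emden stars. For $\gamma<\frac43$ there is one of each mass. For $\gamma=\frac43$ they all have the same mass $M_{ch}$, the Chandrasekhar mass. Their stability for viscous flows is studied in \cite{JT,LXZ}. Collapsing inviscid stars are the subject of \cite{GW,GHJ,ChL}.

We consider the free boundary value problem (FBVP) in which the effective viscous flux vanishes on the surface of the star. Gao \cite{Gao} constructed global weak solutions for $\gamma>\frac43$. Kong and Li \cite{KL} treated $\frac65<\gamma\le\frac43$ below a non-sharp critical mass. Under a stronger restriction they also bounded the radius $a(t)$ from below: by $ct^{1/4}$ if $\gamma=\frac43$, and along a sequence of times by any power below $1/(3\gamma)$ otherwise. Cao \cite{Cao}, using the variational results of Cheng, Cheng and Lin \cite{CCL}, extended global existence to $M<M_{ch}$ for $\gamma=\frac43$, and to an invariant set strictly below the Lane-Emden energy for $\gamma<\frac43$. For strong solutions with $\gamma=\frac43$, the bounds in \cite{Cao} are $t^{1/4}\lesssim a(t)\lesssim t^{1/3}$. Global weak solutions of the spherically symmetric Cauchy problem are reported in \cite{DNV} for $\gamma>1$; we do not use that work.

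In this paper we reach the thresholds themselves, show that solutions collapse beyond them, and find the exact long time behavior below them.

Let $\rho=\rho(r,t)$ and $\u=u(r,t)\mathbf x/r$ with $r=|\mathbf x|$. We write
\[
\dv f=f_r+\frac{2f}r,\qquad x(r,t)=\int_0^r\rho s^2\d s,\qquad \mathrm dx=\rho r^2\d r,\qquad m=\frac M{4\pi}=\int\mathrm dx .
\]
The FBVP reads
\begin{equation}\label{fbvp}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\qquad (\rho u)_t+\dv(\rho u^2)+F_r=-4\pi\rho x/r^2,\qquad 0<r<a(t),\\[2pt]
F:=\rho^\gamma-\nu\dv u,\qquad u(0,t)=0,\qquad a'(t)=u(a(t),t),\qquad F(a(t),t)=0 .
\end{array}\right.
\end{equation}
The initial data $(\rho_0,u_0)$ on $(0,a_0)$ are always assumed to satisfy
\begin{equation}\label{data}
\rho_0\in L^\infty(0,a_0),\qquad \rho_0>0\ \text{a.e.},\qquad \int_0^{a_0}\rho_0u_0^2r^2\d r<\infty .
\end{equation}
For $r>a(t)$ we set $\rho=0$ and $u=a^2a'/r^2$, so that $\dv u=F=0$ there. Define
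\[
K=\frac12\int u^2\d x,\qquad P=\int\rho^\gamma r^2\d r,\qquad W=4\pi\int\frac xr\d x,\qquad D=\int(\dv u)^2r^2\d r,
\]
and the energy $E=K+P/(\gamma-1)-W$. The initial values of $E$ and $W$ are denoted by $E_0$ and $W_0$.

\begin{definition}\label{def}
A triple $(\rho,u,a)$ is a \emph{weak solution} on $[0,T^*)$ if the following hold for every $T<T^*$.

(a) The density $\rho\ge0$ is weakly continuous from $[0,T]$ to $L^\gamma(\mathbb R^3)$, equals $\rho_0$ at $t=0$, and lies in $L^2_{loc}((0,\infty)\times[0,T])$. Also $K\in L^\infty(0,T)$ and $\u\in L^2(0,T;\dot H^1(\mathbb R^3))$.

(b) The function $a\in H^1(0,T)$ is the radius of the support of $\rho(\cdot,t)$, with $a'=u(a,t)$ and $\dv u=0$ for $r>a(t)$.

(c) The continuity equation holds in $\mathcal D'(\mathbb R^3\times(0,T))$. For $f\in C_c^\infty((0,\infty)\times[0,T])$ and a.e.\ $t$,
\begin{equation}\label{weak}
\Big[\int uf\d x\Big]_0^t=\int_0^t\Big\{\int\Big(u(f_t+uf_r)-\frac{4\pi xf}{r^2}\Big)\d x+\int(\rho^\gamma-\nu\dv u)\dv f\;r^2\d r\Big\}\d\tau .
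\end{equation}

(d) $E(t)+\nu\int_0^tD\d\tau\le E_0$ for a.e.\ $t$.

The solution is \emph{global} if $T^*=\infty$. It is \emph{maximal} if it is global or if $W(t)\to\infty$ as $t\to T^*$.
\end{definition}

Since $f$ need not vanish at $r=a(t)$, identity \eqref{weak} contains the stress-free condition. It extends to test functions supported up to the center (Lemma \ref{test}), so $(\rho,\u)$ solves \eqref{nsp} in distributions.

Put $q=\frac1{3(\gamma-1)}\ge1$ and $\kappa=\gamma q<2$. Let $C_*$ be the best constant in the inequality
\begin{equation}\label{hls}
W\le C_*m^{2-\kappa}P^q
\end{equation}
for radial densities. If $\gamma=\frac43$, define $M_{ch}=4\pi(3/C_*)^{3/2}$. If $\gamma<\frac43$, define $W_*$ by $W_*^{4-3\gamma}=3(C_*m^{2-\kappa})^{3-3\gamma}$, and put $E_*=(q-1)W_*$. Then \eqref{hls} becomes
\begin{equation}\label{sharp}
W\le3(M/M_{ch})^{2/3}P\quad(\gamma=\tfrac43),\qquad W\le3(W/W_*)^{4-3\gamma}P\quad(\gamma<\tfrac43).
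\end{equation}
By \cite[Theorems 3.1 and 4.2]{CCL}, $M_{ch}$ is the Chandrasekhar mass, and $W_*,E_*$ are the values of $W,E$ at the Lane-Emden star of mass $M$. Our proofs do not use these identifications.

\begin{theorem}[Global existence]\label{thm1}
For data \eqref{data} of any mass there is a maximal weak solution. It has particle paths $r(x,t)$, $0<x\le m$, and for every $\delta>0$ and $T<T^*$ there is $C$ such that
\begin{equation}\label{transport}
C^{-1}\rho_0(r(x,0))\le\rho(r(x,t),t)\le C\rho_0(r(x,0)),\qquad x\ge\delta,\ t\le T .
\end{equation}
In particular, if $\rho_0$ vanishes continuously at $a_0$, then $\rho(\cdot,t)$ does so at $a(t)$. Every maximal weak solution is global in each of the following cases:

{\rm(i)} $\gamma=\frac43$ and $M<M_{ch}$;

{\rm(ii)} $\gamma<\frac43$, $E_0\le E_*$ and $W_0<W_*$;

{\rm(iii)} $\gamma=\frac43$, $M=M_{ch}$ and
\begin{equation}\label{edge}
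\liminf_{d\to0^+}\,d^{-8/5}\int_{a_0-d}^{a_0}\rho_0\d r=0 .
\end{equation}
In cases {\rm(i)} and {\rm(ii)}, $K$, $P$, $W$ and $\int_0^tD$ are bounded uniformly in time.
\end{theorem}

Condition \eqref{edge} holds for all data admitted in \cite{KL,Cao}. Indeed, $\rho_0^k\in H^1$ with $0<k\le\frac56$ and $\rho_0(a_0)=0$ give $\rho_0=o((a_0-r)^{3/5})$.

Let $\mathcal A$ be the set of radial densities $\bar\rho\in L^\gamma$ of mass $M$ supported in the closed unit ball, and write $\bar P,\bar W$ for their values of $P,W$. Let $\iota=1$ if $\gamma=\frac43$ and $\iota=0$ otherwise. Set
\[
J(\bar\rho)=3\bar P-\iota\bar W,\qquad \Lambda=\inf_{\mathcal A}J .
\]

\begin{theorem}[Exact expanding rate]\label{thm2}
In cases {\rm(i)} and {\rm(ii)} we have $\Lambda>0$, and every global weak solution satisfies
\begin{equation}\label{rate}
\lim_{t\to\infty}\frac{a(t)^{3\gamma}}t=\frac{\gamma\Lambda}\nu .
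\end{equation}
Moreover, $J$ has a unique minimizer $\rho_\infty\in\mathcal A$, and $x(a(t)\xi,t)\to\int_0^\xi\rho_\infty s^2\d s$ as $t\to\infty$, uniformly in $\xi\in[0,1]$. For $\gamma<\frac43$ the profile $\rho_\infty$ is constant, and
\[
a(t)\sim\Big(\frac{3M}{4\pi}\Big)^{1/3}\Big(\frac{\gamma t}{\nu}\Big)^{1/(3\gamma)}.
\]
\end{theorem}

\begin{theorem}[Collapse]\label{thm3}
Suppose that $\gamma=\frac43$ and $M>M_{ch}$, or that $\gamma<\frac43$, $E_0\le E_*$ and $W_0>W_*$. Then for every maximal weak solution, either $T^*<\infty$ and $W(t)\to\infty$ as $t\to T^*$, or $T^*=\infty$ and there are $c,\theta>0$ such that
\[
\max_{[0,t]}W\ge ct^\theta\qquad\text{for all large }t .
\]
In both cases $\|\rho(t)\|_{L^\gamma}$ is unbounded.
\end{theorem}

\begin{remark}
Case (iii) fails without viscosity. For $\gamma=\frac43$, the motion $r(x,t)=(1-t)r(x,0)$ of a Lane-Emden star collapses at $t=1$. It solves the differential equations in \eqref{fbvp} for every $\nu\ge0$, and for $\nu>0$ it violates only the condition $F(a(t),t)=0$. Our results depend on this boundary condition, which differs from the one in \cite{JT,LXZ}.
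\end{remark}

\begin{remark}
For $\gamma<\frac43$, \cite[Theorem 2.3]{Cao} states the rate $a(t)\approx t^{1/3}$, which disagrees with \eqref{rate}. That rate is incompatible with finite dissipation. By \eqref{vel} below, $a(t)^{3/2}\le a(t_0)^{3/2}+(t\int_{t_0}^\infty D)^{1/2}$ for $t\ge t_0$, and so $a(t)=o(t^{1/3})$.
\end{remark}

\begin{remark}
Theorem \ref{thm3} shows that the time-independent energy bounds of \cite{KL,Cao} fail for every datum beyond the thresholds. We do not decide which of its two alternatives occurs, so global weak solutions with unbounded $W$ are not excluded. We do not prove a time-independent bound in case (iii), treat the long time behavior for $\gamma<\frac43$ and $E_0>E_*$, or revisit the higher regularity estimates of \cite{KL}.
\end{remark}

The main new tool is Lemma \ref{key}. It compares a solution with an arbitrary fixed profile, and gives both the sharp upper bound on $a(t)$ and the collapse for $M>M_{ch}$. Its multiplier has the form $\nabla\Delta^{-1}B(\cdot)$ familiar from \cite{Lions}. The picture for $\gamma=\frac43$ parallels the one known, by other methods, for the critical Keller-Segel equation \cite{BCL,BK,Yao}.

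Section 2 contains the a-priori estimates and the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section 3.

\section{A-Priori Estimates}

\subsection{Estimates in Eulerian coordinates}

In this subsection $(\rho,u,a)$ is any weak solution on $[0,T^*)$. Given $T<T^*$, put
\[
A=2+\sup_{[0,T]}W .
\]
We write $C_A$ for quantities of the form $CA^k$, where $C$ and $k$ do not depend on $T$.

\begin{lemma}[Basic estimates]\label{basic}
Inequality \eqref{hls} holds with $C_*<\infty$. The functions $x(r,t)$ and $W(t)$ are continuous, and
\begin{gather}
x^\kappa\le P^qr,\qquad 3P\ge(3m)^\gamma a^{3-3\gamma},\label{holder}\\
ru^2\le D/3,\qquad |(b^{3/2})'|\le D^{1/2}\quad\text{whenever }b'=u(b,t),\label{vel}\\
K+P+\int_0^TD\d\tau\le C_A,\qquad a^3\le C_A(1+T),\qquad\int r^{-1/2}\d x\le C_A\qquad\text{on }[0,T].\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
H\"older's inequality gives $x^\gamma\le P(r^3/3)^{\gamma-1}$, which yields \eqref{holder}. Hence $W\le4\pi P^q\int_0^mx^{1-\kappa}\d x$, and this is \eqref{hls}. The weak continuity of $\rho$ makes $x$ continuous. Then $W=2\pi\int_0^\infty x^2r^{-2}\d r$ is continuous by \eqref{holder} and dominated convergence. The identity $r^2u=\int_0^r\dv u\;s^2\d s$ and the Cauchy-Schwarz inequality give \eqref{vel}. The three bounds in \eqref{energy} follow from (d), from \eqref{vel} with $b=a$, and from \eqref{holder} with $\kappa<2$, respectively.
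\end{proof}

\begin{lemma}\label{test}
{\rm(1)} Identity \eqref{weak} holds for every continuous $f$ such that $|f|\le Cr$, $|f_r|\le C$, $|f_t|\le C(D/r)^{1/2}$, and $uf_t$ is integrable with respect to $\mathrm dx\,\mathrm dt$.

{\rm(2)} If $t_0<T^*$ and $x(b_0,t_0)>0$, there is a path $b$ on $[t_0,T^*)$ with $b'=u(b,t)$ and $b(t_0)=b_0$, along which $x(b(t),t)$ is constant.

{\rm(3)} Let $I=\frac12\int r^2\d x$ and $Z=\nu a^3+I'$. Then $Z$ is absolutely continuous, and
\begin{equation}\label{virial}
Z'=2K+3P-W,\qquad |I'|\le2\sqrt{KI}\le a\sqrt{2mK}.
\end{equation}
\end{lemma}

\begin{proof}
(1) All integrands vanish for $r>a(t)$. If $f$ vanishes near $r=0$, the claim follows by mollification. In general, apply it to $f\chi(r/\delta)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Since $|f|\le Cr$, the $r$-derivative and the divergence of this function are bounded uniformly in $\delta$. Dominated convergence applies as $\delta\to0$.

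(2) Carath\'eodory's theorem gives a solution as long as $b>0$. We have $x_r=\rho r^2$ and $x_t=-\rho ur^2$. Let $j_\delta$ be a mollifier in $r$. Then
\[
\Big|\frac{\mathrm d}{\mathrm dt}(j_\delta*x)(b,t)\Big|=\Big|\int j_\delta(b-r)\,(u(b,t)-u(r,t))\rho r^2\d r\Big|\le C\|\rho\|_{L^2(b-\delta,b+\delta)}\|u_r\|_{L^2(b-\delta,b+\delta)} .
\]
The right side tends to $0$ in $L^1_{loc}$ in time, so $x(b(t),t)$ is constant. By \eqref{holder}, $b$ cannot reach $0$ before $T^*$.

(3) The continuity equation gives $I'=\int ur\d x$. Take $f=r$ in \eqref{weak} and use $\int\dv u\;r^2\d r=a^2a'$.
\end{proof}

Next we control the kinetic energy near the center by a multiplier of Morawetz type.

\begin{lemma}\label{mor}
For $T<T^*$,
\begin{equation}\label{moreq}
\int_0^TK\d t+\int_0^TD^{1/2}\int|u|r^{-1/2}\d x\d t\le C_A(1+T)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $f=\min(r,h)$ with $0<h\le1$. Then
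\[
f_r=\mathbf 1_{r<h},\qquad \frac{2f}r\le\dv f\le\frac{3h}r,\qquad \frac fr=h\int_h^\infty\mathbf 1_{r<\ell}\,\ell^{-2}\d\ell .
\]
Let $P_\ell,W_\ell$ be the values of $P,W$ for the density $\rho\mathbf 1_{r<\ell}$. By \eqref{hls} and \eqref{holder},
\[
W_\ell\le C_*x(\ell,t)^{2-\kappa}P^{q-1}P_\ell\le2P_\ell\qquad\text{for }\ell\le1/C_A .
\]
Also $W_\ell\le A$ for all $\ell$. Therefore
\[
\int\rho^\gamma\dv f\;r^2\d r-\int\frac{4\pi xf}{r^2}\d x\ge h\int_h^\infty(2P_\ell-W_\ell)\ell^{-2}\d\ell\ge-C_Ah .
\]
The viscous term in \eqref{weak} is at most $3\nu h\int_0^T(aD)^{1/2}\d t\le C_Ah(1+T)$ in absolute value, and $|\int uf\d x|\le C_Ah$. Thus
\begin{equation}\label{local}
\int_0^T\int_{r<h}u^2\d x\d t\le C_Ah(1+T).
\end{equation}
Since $\int_{r\ge h}u^2\d x\le mD/h$, the choice $h=(1+T)^{-1/2}$ bounds the first term of \eqref{moreq}. Summing \eqref{local} over dyadic $h$ gives $\int_0^T\int u^2r^{-1/2}\d x\d t\le C_A(1+T)$. The second term is then bounded by \eqref{energy} and
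\[
\Big(\int|u|r^{-1/2}\d x\Big)^2\le\int u^2r^{-1/2}\d x\int r^{-1/2}\d x .\qedhere
\]
\end{proof}

The following is a potential well argument in the manner of \cite{PS,CCL,KL}.

\begin{lemma}\label{well}
Let $\gamma<\frac43$, $E_0\le E_*$ and $W_0\ne W_*$. Then $W-W_*$ never vanishes, and there are $t_0<T^*$ and $\epsilon_0>0$ such that $E(t)\le E_*-\epsilon_0$ for a.e.\ $t>t_0$. If $W_0<W_*$, then $\sup W<W_*$.
\end{lemma}

\begin{proof}
Let $\phi(w)=qW_*^{4-3\gamma}w^{3\gamma-3}-w$. This function has a strict maximum $E_*$ at $w=W_*$. Since $E=K+3qP-W$, \eqref{sharp} and (d) give
\begin{equation}\label{phi}
\phi(W(t))+\nu\int_0^tD\d\tau\le E_*\qquad\text{for all }t<T^*.
\end{equation}
If $W(t)=W_*$, then $u=0$ on $(0,t)$. Hence $\rho(t)=\rho_0$, which contradicts $W_0\ne W_*$.

Suppose that $D=0$ a.e.\ on $[0,T^*)$. Then $\rho$ is stationary, and \eqref{virial} gives $3P=W$. Now \eqref{sharp} gives $W\ge W_*$, while $(q-1)W=E\le E_*$ gives $W\le W_*$. This is again impossible. So $\epsilon_0=\nu\int_0^{t_0}D>0$ for some $t_0$. The remaining claims follow from (d), \eqref{phi} and the continuity of $W$.
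\end{proof}

At the critical mass the energy no longer controls $W$. We show that a collapse would have to swallow the whole star, and that the thin outer layer cannot be compressed fast enough for this.

\begin{lemma}\label{crit}
Let $\gamma=\frac43$ and $M=M_{ch}$, and assume \eqref{edge}. If $T^*<\infty$, then $W$ is bounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Since $W\le3P$, we have
\[
K+\nu\int_0^tD\d\tau\le E_0,\qquad 3P-W\le E_0,\qquad Z'\ge0 .
\]
The second inequality holds for all $t$, by lower semicontinuity. By \eqref{vel} and \eqref{virial}, $a$ is bounded and $I$ is Lipschitz. Suppose that $W(t_n)\to\infty$ for some $t_n\to T^*$.

\emph{Step 1: the whole star collapses.} Applying \eqref{sharp} to $\rho\mathbf 1_{r<h}$ gives $W\le3(x(h,t)/m)^{2/3}P+4\pi m^2/h$. Hence
\[
3\big(1-(x(h,t)/m)^{2/3}\big)P\le E_0+4\pi m^2/h .
\]
As $P(t_n)\to\infty$, we get $x(h,t_n)\to m$ for every $h>0$. So $I(t_n)\to0$, and therefore $I(t)\to0$ as $t\to T^*$.

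Fix $t_0<T^*$, and take $b_0<a(t_0)$ close to $a(t_0)$. Then $y=x(b_0,t_0)\in(0,m)$. The path of Lemma \ref{test}(2) satisfies $(m-y)b^2\le2I$, so it tends to $0$. By \eqref{vel}, $b_0^{3/2}\le\int_{t_0}^{T^*}D^{1/2}$. Letting $b_0\to a(t_0)$, we conclude that $a(t)\to0$ as $t\to T^*$. Thus $Z\to0$. Since $Z$ is nondecreasing, $Z\le0$. Together with $|I'|\le2\sqrt{E_0I}$, this gives
\begin{equation}\label{Idec}
I'\le-\nu a^3,\qquad a^6\le CI\qquad\text{on }[0,T^*).
\end{equation}

\emph{Step 2: the outer layer.} Let $b$ be a path starting at time $0$ from $b_0<a_0$. Put
\[
V=a_0^3-b_0^3,\qquad \omega=m-x(b_0,0).
\]
By \eqref{edge} we may let $V\to0$ along a sequence for which $\omega=o(V^{8/5})$. Fix $\epsilon\in(0,1)$, and set
\[
h=\epsilon V^{3/5},\qquad\beta=\max(b,h),\qquad Y=a^3-\beta^3 .
\]
For small $V$ we have $Y(0)=V$. Since $a\to0$, there is a first time $t_1<T^*$ with $Y(t_1)=V/2$. Let $S=\{t\le t_1:b(t)\le h\}$. Below, $C$ is independent of $V$ and $\epsilon$.

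We use $f=(r^3-\beta^3)_+/r^2$ in \eqref{weak} on $[0,t_1]$. It is supported in $\{r\ge\beta\}$, where $r\ge h$ and the mass $\int\mathrm dx$ is at most $\omega$. For $\beta<r\le a$,
\[
\dv f=3,\qquad 0\le f_r\le3,\qquad|f_t|\le3(D/r)^{1/2},\qquad0\le f\le\min(r,Y/r^2)\le Y^{1/3}.
\]
In particular $|uf_t|\le3D/h$ and $xf/r^2\le m/h$. Moreover,
\[
\int\dv u\,\dv f\;r^2\d r=3\big(a^2a'-\beta^2u(\beta,t)\big)=Y'-3h^2u(h,t)\mathbf 1_S .
\]
The pressure and the term $u^2f_r$ are nonnegative and can be dropped. Letting $t\to t_1$ in \eqref{weak}, and using $h^2|u(h,t)|\le h^{3/2}D^{1/2}$, we obtain
\begin{equation}\label{drain}
\frac{\nu V}2\le C\omega^{1/2}V^{1/3}+C\frac\omega h+Ch^{3/2}|S|^{1/2}.
\end{equation}

For $t\in S$, \eqref{Idec} gives $2I\le mh^2+\omega a^2\le mh^2+C\omega I^{1/3}$. Hence $I\le C(h^2+\omega^{3/2})\le Ch^2$ on $S$ when $V$ is small. On $[0,t_1]$ we have $a^3\ge V/2$, so $I'\le-\nu V/2$. It follows that $|S|\le Ch^2/V$. Dividing \eqref{drain} by $V$, we find
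\[
\frac\nu2\le C\omega^{1/2}V^{-2/3}+C\epsilon^{-1}\omega V^{-8/5}+C\epsilon^{5/2}.
\]
Letting $V\to0$ and then $\epsilon\to0$ gives a contradiction.
\end{proof}

\subsection{Estimates in Lagrangian coordinates}

As in \cite{Gao,KL}, we approximate by removing a small ball around the center. Regard $v_0=1/\rho_0$ and $u_0$ as functions of $x\in(0,m)$. Then $v_0\in L^1$, $v_0\ge c>0$ and $u_0\in L^2$. Choose smooth $v_0^\eps\ge c$ converging to $v_0$ in $L^1$ and a.e., and $u_0^\eps\in C_c^\infty(0,m)$ converging to $u_0$ in $L^2$. With these data consider, for $0<x<m$,
\begin{equation}\label{lag}
\left\{\begin{array}{l}
v_t=(r^2u)_x,\qquad u_t+r^2F_x+4\pi x/r^2=0,\qquad F=v^{-\gamma}-\nu v_t/v,\\[2pt]
r^3=\eps^3+3\int_0^xv\d y,\qquad u(0,t)=0,\qquad F(m,t)=0 .
\end{array}\right.
\end{equation}
Here $r_t=u$, $\rho=1/v$, $a=r(m,t)$ and $D=\int v_t^2/v\d x$. We omit the index $\eps$ when no confusion can arise. In Eulerian variables we extend $\rho$ and $u$ by $0$ to $r<\eps$, and as before to $r>a$. Strong solutions satisfy \eqref{holder}, \eqref{vel} and
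\begin{equation}\label{eneps}
E^\eps(t)+\nu\int_0^tD^\eps\d\tau=E^\eps(0),\qquad E^\eps(0)\to E_0\ \text{ as }\eps\to0.
\end{equation}

We use a representation of the density of Kazhikhov-Shelukhin type \cite{KS}; see also \cite{KL}. Divide the momentum equation by $r^2$ and integrate over $(x,m)$. This gives $F=\Theta_t$, where
\[
\Theta(x,t)=\Big[\int_x^m\frac u{r^2}\d y\Big]_0^t+\int_0^t\int_x^m\Big(\frac{2u^2}{r^3}+\frac{4\pi y}{r^4}\Big)\d y\d\tau .
\]
Therefore
\begin{equation}\label{rep}
v^\gamma e^{\gamma\Theta/\nu}=(v_0^\eps)^\gamma+\frac\gamma\nu\int_0^te^{\gamma\Theta/\nu}\d\tau .
\end{equation}

For fixed $\eps$, \eqref{lag} is a non-degenerate one-dimensional problem, and its local strong solution is global for every mass. Indeed, $W\le2\pi m^2/\eps$, so \eqref{eneps} bounds $K$ and $\int D$. By \eqref{vel}, $a$ is then bounded, and $\Theta$ is bounded in $L^\infty_tH^1_x$, on finite time intervals. Next, \eqref{rep} bounds $v$ and $1/v$ in $L^\infty_tH^1_x$. Finally, the standard estimate for the uniformly parabolic equation satisfied by $r^2u$ bounds $u$ in $L^\infty_tH^1_x\cap L^2_tH^2_x$.

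\begin{lemma}\label{compact}
Suppose that $W^\eps\le A$ on $[0,T]$ for all small $\eps$. Then
\begin{equation}\label{upper}
\rho^\eps\le C_h\qquad\text{on }\{r\ge h,\ t\le T\},\quad\text{for every }h>0 .
\end{equation}
Along a subsequence, the following hold on $Q_\delta=[\delta,m]\times[0,T]$ for every $\delta>0$:

{\rm(1)} $r^\eps\to r$ uniformly, and $u^\eps\to r_t$ in $L^2(Q_\delta)$;

{\rm(2)} $v^\eps\to v$ in $C([0,T];L^1(\delta,m))$, with $(r^3)_x=3v$ and $C_\delta^{-1}v_0\le v\le C_\delta v_0$.
\end{lemma}

\begin{proof}
By \eqref{eneps}, \eqref{holder} and \eqref{vel}, the quantities $K$, $P$, $\int_0^TD$ and $\|a\|_{H^1}$ are bounded, and $r\ge cx^\kappa$.

Suppose that $r(x,t)\ge h$. By \eqref{vel}, $r(x,\cdot)\ge h/2$ on $[t',t]$, where $t'=\max(0,t-ch^3)$. The same then holds for all particles outside $x$. So the oscillation of $\Theta(x,\cdot)$ on $[t',t]$ is at most $C_h$, and \eqref{rep} gives
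\[
v^\gamma(x,t)\ge c_h\big(v^\gamma(x,t')+t-t'\big).
\]
Either $t'=0$ or $t-t'=ch^3$, so \eqref{upper} follows.

On $Q_\delta$, the functions $1/r$ and $1/v$ are therefore bounded. Hence $\Theta_t=F$ is bounded in $L^2(Q_\delta)$. Also $\Theta$ is bounded in $L^\infty_tH^1_x$, because $\int_0^Tu^2\d t\le C_\delta$ by \eqref{vel}. By the Aubin-Lions-Simon lemma \cite{Simon}, a subsequence of $\Theta^\eps$ converges uniformly on $Q_\delta$. Then \eqref{rep} gives the convergence of $v^\eps$ and the bounds on $v$. A subsequence of $a^\eps$ converges uniformly, and hence so does $r^\eps$, since $r^3=a^3-3\int_x^mv\d y$.

Finally, $(r^2u)_x=v_t$ is bounded in $L^2_tL^1_x$, and $(r^{-4})_x=-4v/r^6$ is bounded in $L^\infty_tL^1_x$. So $u/r^2$ is bounded in $L^2(0,T;W^{1,1}(\delta,m))$. Its time derivative $-F_x-4\pi x/r^4-2u^2/r^3$ is bounded in $L^2(0,T;H^{-1}(\delta,m))$. The same compactness lemma gives the convergence of $u^\eps$.
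\end{proof}

\subsection{The proof of Theorem \ref{thm1}}

\emph{Step 1: choice of $T^*$.} On any time interval where $W^\eps\le A$, we have $K+P\le C_A$ and $r\ge x^\kappa/C_A$. Splitting the integral for $W^\eps$ at $x=\delta$ gives, on such an interval,
\[
|W^\eps(t)-W^\eps(t')|\le C_A\big(\delta^{2-\kappa}+\delta^{-2\kappa}|t-t'|\big).
\]
Thus the family $\min(W^\eps,A)$ is equicontinuous for each $A$, and hence so is $\arctan W^\eps$. Along a subsequence, $\arctan W^\eps$ converges locally uniformly on $[0,\infty)$ to a continuous function $\arctan W^\infty$, where $0\le W^\infty\le\infty$ and $W^\infty(0)=W_0$. Let $T^*\in(0,\infty]$ be the first time at which $W^\infty=\infty$. Lemma \ref{compact} applies for every $T<T^*$, and we pass to a diagonal subsequence.

\emph{Step 2: the limit.} Define $\rho(r(x,t),t)=1/v(x,t)$ for $0<x\le m$, and $\rho=0$ elsewhere. Then $\rho r^2\d r$ is the image of $\mathrm dx$ under $r(\cdot,t)$, and its support has radius $a(t)=r(m,t)$. The bounds \eqref{transport} and \eqref{upper} hold for $\rho$.

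Since $\|\nabla\u^\eps\|_{L^2}^2=4\pi D^\eps$, we may assume that $\u^\eps\rightharpoonup\u$ in $L^2(0,T;\dot H^1)$. For $r,r'\ge h$,
\[
|u^\eps(r,t)-u^\eps(r',t)|\le C_h(D^\eps|r-r'|)^{1/2}.
\]
Together with the uniform convergence of $r^\eps$, this gives $r_t(x,t)=u(r(x,t),t)$ for every $x\in(0,m]$. Property (b) and the continuity equation follow.

Let $f$ be a test function supported in $\{r\ge h\}$. Then \eqref{weak} holds for the approximate solutions with $\eps<h$. The viscous term is linear in $u$ and passes to the limit. Write the other terms as integrals in $x$, the pressure term being $\int v^{1-\gamma}\dv f\d x$. Their parts over $x>\delta$ converge by Lemma \ref{compact}. Their parts over $x<\delta$ are $O(\delta^{1/2})$ uniformly in $\eps$, by \eqref{upper}, \eqref{vel} and the bound on $K$. This proves (c).

Since $x/r^\eps\le Cx^{1-\kappa}$, dominated convergence gives $W=W^\infty$. Fatou's lemma and weak lower semicontinuity, applied to \eqref{eneps}, give (d) and the bounds in (a). The weak continuity of $\rho$ follows from the continuity of $r(x,\cdot)$ and the bound on $P$. So the limit is a maximal weak solution.

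\emph{Step 3: global existence.} Consider any maximal weak solution. In case (i), \eqref{sharp} and (d) give $3(1-(M/M_{ch})^{2/3})P\le E_0$, so $W$ is bounded. In case (ii), $W<W_*$ by Lemma \ref{well}. In both cases $T^*=\infty$, and the uniform bounds follow from \eqref{energy}. In case (iii), Lemma \ref{crit} excludes $T^*<\infty$. \qed

\section{Long Time Expanding Rate and Collapse}

Call $\bar\rho\in\mathcal A$ a \emph{profile} if it is continuous and positive on $[0,1]$. Profiles are dense in $\mathcal A$ in the $L^\gamma$ norm, and $J$ is continuous in this norm. So $\Lambda$ is also the infimum of $J$ over profiles. For a profile, let $\bar x(\xi)=\int_0^\xi\bar\rho s^2\d s$, and let $\bar r:[0,m]\to[0,1]$ be the inverse of $\bar x$. Put
\[
\bar W_\delta=4\pi\int_0^m\frac{y\d y}{(\bar r(y)^3+\delta)^{1/3}},
\]
so that $\bar W_\delta$ increases to $\bar W$ as $\delta\downarrow0$. Given a weak solution, define the relative density
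\begin{equation}\label{sigma}
\sigma(r,t)=\frac{\rho(r,t)}{\bar\rho(\bar r(x(r,t)))},\qquad\text{so that}\qquad 3\int_0^r\sigma s^2\d s=\bar r(x(r,t))^3 .
\end{equation}

\begin{lemma}\label{key}
Let $1\le T<T^*$, $\eta=T^{-5/4}$ and $\delta=\eta\max_{[0,T]}a^3$. Then $\delta\le C_AT^{-1/4}$, and at time $T$
\begin{equation}\label{keyeq}
\frac{3\nu}\gamma\int_0^{a}(\sigma+\eta)^{1-\gamma}r^2\d r\le T\,(3\bar P-\iota\bar W_\delta)+C_AT^{11/12}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\delta$ follows from \eqref{energy}. The function $z=\bar r(x)^3/3$ satisfies $z_r=\sigma r^2$ and $z_t=-\sigma ur^2$. So $\sigma$ solves the continuity equation. In $\{r>0\}$ we have $\sigma\in L^2_{loc}$ and $u\in L^2_tH^1_{loc}$. By the DiPerna-Lions theory \cite{DL}, for $G\in C^1([0,\infty))$ with $G$ and $\sigma G'$ bounded,
\[
G(\sigma)_t+\dv(G(\sigma)u)=(G-\sigma G')\dv u\qquad\text{in }\{r>0\}.
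\]
By \eqref{vel} there is no flux through the center. Using also (b), we obtain
\begin{align}
\partial_t\int_0^rG(\sigma)s^2\d s&=-r^2uG(\sigma)+\int_0^r(G-\sigma G')\dv u\;s^2\d s,\label{ren1}\\
\frac{\mathrm d}{\mathrm dt}\int_0^aG(\sigma)r^2\d r&=\int_0^a(G-\sigma G')\dv u\;r^2\d r.\label{ren2}
\end{align}

Let $B(\sigma)=(\sigma+\eta)^{1-\gamma}$ and $N=\eta^{1-\gamma}\le T^{5/12}$. Then $B$ is convex, $0<B\le N$ and $0<B-\sigma B'\le\gamma N$. We take
\[
f=\frac3{r^2}\int_0^rB(\sigma)s^2\d s,\qquad \dv f=3B(\sigma).
\]
Clearly $0<f\le Nr$ and $|f_r|\le3N$. By \eqref{ren1} and \eqref{vel}, $|f_t|+|uf_r|\le CN(D/r)^{1/2}$. Lemmas \ref{test} and \ref{mor} show that $f$ is admissible in \eqref{weak}. We estimate each term of \eqref{weak} for $t\le T$.

\emph{Inertia.} By \eqref{energy} and \eqref{moreq},
\[
\Big|\Big[\int uf\d x\Big]_0^t\Big|+\int_0^T\int|u(f_t+uf_r)|\d x\d\tau\le C_ANT^{1/2}.
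\]

\emph{Pressure.} Where $\rho>0$ we have $B(\sigma)\le\sigma^{1-\gamma}$. Hence
\[
\int\rho^\gamma\dv f\;r^2\d r\le3\int_0^m\bar\rho(\bar r(y))^{\gamma-1}\d y=3\bar P .
\]

\emph{Gravity.} Jensen's inequality and \eqref{sigma} give $f\ge rB(\bar r(x)^3/r^3)$. If $\gamma=\frac43$, this means that $f/r^2\ge(\bar r(x)^3+\eta r^3)^{-1/3}$. Since $f>0$, for every $\gamma$ we get
\[
\int\frac{4\pi xf}{r^2}\d x\ge\iota\bar W_\delta .
\]

\emph{Viscosity.} Put
\[
H(t)=3\int_1^\infty\int_0^aB(\ell\sigma)r^2\d r\,\frac{\mathrm d\ell}{\ell^2}.
\]
We have $\int_1^\infty\big(B(\ell\sigma)-\ell\sigma B'(\ell\sigma)\big)\ell^{-2}\d\ell=B(\sigma)$. So \eqref{ren2} with $G=B(\ell\,\cdot)$ gives
\[
H'=\int\dv u\,\dv f\;r^2\d r .
\]
Since $\ell^{1-\gamma}B(\sigma)\le B(\ell\sigma)\le N$ for $\ell\ge1$, we also have
\[
\frac3\gamma\int_0^aB(\sigma)r^2\d r\le H\le Na^3 .
\]

Inserting these estimates in \eqref{weak}, we find for a.e.\ $t\le T$
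\[
\frac{3\nu}\gamma\int_0^{a(t)}B(\sigma)r^2\d r\le\nu Na_0^3+t\,(3\bar P-\iota\bar W_\delta)+C_ANT^{1/2}.
\]
By \eqref{sigma}, $\sigma$ is weakly continuous in time with values in $L^\gamma$. Since $B$ is convex and $a$ is continuous, the left side is lower semicontinuous in $t$. Letting $t\to T$ proves \eqref{keyeq}.
\end{proof}

\noindent\underline{\it The proof of Theorem \ref{thm2}.} Here $W$ is bounded, so $C_A$ is independent of $T$. If $\gamma<\frac43$, Jensen's inequality gives $\Lambda=(3m)^\gamma$, attained only at $\bar\rho\equiv3m$. If $\gamma=\frac43$, then \eqref{sharp} and \eqref{holder} give $\Lambda\ge(1-(M/M_{ch})^{2/3})(3m)^{4/3}>0$.

\emph{Upper bound.} Let $\langle\cdot\rangle$ denote the mean over the ball of radius $a=a(T)$, and put $g=a^3(\sigma+\eta)$. By \eqref{sigma}, $\langle g\rangle=1+\eta a^3\to1$ as $T\to\infty$. Inequality \eqref{keyeq} says that
\begin{equation}\label{mean}
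\frac{\nu a^{3\gamma}}{\gamma T}\,\langle g^{1-\gamma}\rangle\le J(\bar\rho)+o(1).
\end{equation}
By Jensen's inequality, $\langle g^{1-\gamma}\rangle\ge1-o(1)$. Taking the infimum over profiles gives $\limsup a^{3\gamma}/T\le\gamma\Lambda/\nu$.

\emph{Lower bound.} By \eqref{sharp} and Lemma \ref{well}, $3P-W\ge3cP$ for some $c>0$. Then \eqref{virial}, \eqref{holder} and \eqref{energy} give $Z'\ge c'(1+t)^{1-\gamma}$, so $Z\to\infty$. Since $|Z-\nu a^3|\le Ca$, it follows that $a\to\infty$ and $Z\sim\nu a^3$. We claim that
\begin{equation}\label{Q}
3P-W\ge(\Lambda-o(1))\,a^{3-3\gamma}\qquad\text{as }t\to\infty .
\end{equation}
For $\gamma=\frac43$ this follows from the definition of $\Lambda$, applied to $\xi\mapsto a^3\rho(a\xi,t)$. For $\gamma<\frac43$ it is clear at times when $3cP\ge\Lambda a^{3-3\gamma}$. At the other times $P=o(1)$, so $W=o(P)$ by \eqref{hls} and $q>1$. Then \eqref{Q} follows from \eqref{holder}.

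Thus $Z'\ge(\Lambda-o(1))(Z/\nu)^{1-\gamma}$. Integrating gives $\liminf a^{3\gamma}/t\ge\gamma\Lambda/\nu$, and \eqref{rate} is proved.

\emph{The limiting profile.} Let $e=J(\bar\rho)/\Lambda-1$. By \eqref{mean} and \eqref{rate}, $\langle g^{1-\gamma}\rangle\le1+e+o(1)$. The elementary inequality
\[
g^{1-\gamma}-1+(\gamma-1)(g-1)\ge c\min(|g-1|,|g-1|^2)
\]
then gives $\langle|a^3\sigma-1|\rangle\le C(e+\sqrt e)+o(1)$. By \eqref{sigma},
\[
\sup_{0\le\xi\le1}\big|\bar r(x(a\xi,T))^3-\xi^3\big|\le C(e+\sqrt e)+o(1).
\]
H\"older's inequality gives $|\bar x(\xi')-\bar x(\xi)|\le\bar P^{1/\gamma}|\xi'^3-\xi^3|^{1-1/\gamma}$. We use it with $\xi'=\bar r(x(a\xi,T))$. Along any minimizing sequence of profiles $\bar\rho_n$, the numbers $\bar P_n$ are bounded and $e_n\to0$. Hence
\[
\lim_{n\to\infty}\limsup_{T\to\infty}\sup_{0\le\xi\le1}|x(a(T)\xi,T)-\bar x_n(\xi)|=0 .
\]
So $x(a(T)\,\cdot,T)$ and $\bar x_n$ converge uniformly to the same limit, which does not depend on the sequence. This limit is the mass function of the weak $L^\gamma$ limit $\rho_\infty$ of $\bar\rho_n$. As in Lemma \ref{basic}, $\bar W_n$ converges to the value of $W$ at $\rho_\infty$, and $\bar P$ is weakly lower semicontinuous. So $\rho_\infty$ minimizes $J$. Every minimizer is the limit of a minimizing sequence of profiles, so $\rho_\infty$ is the only one. \qed

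\medskip
\noindent\underline{\it The proof of Theorem \ref{thm3}.} If $T^*<\infty$, then $W\to\infty$ by maximality. Let $T^*=\infty$. It suffices to prove that $T\le C_A$ for all large $T$, because this says that $2+\max_{[0,T]}W\ge cT^{1/k}$. The statement about $\|\rho\|_{L^\gamma}$ then follows from \eqref{hls}.

Let $\gamma=\frac43$ and $M>M_{ch}$. The constant in \eqref{sharp} is optimal, so some compactly supported radial density of mass $M$ has $W>3P$. Mass-preserving dilations keep this inequality, so $\Lambda<0$. Fix a profile and $\delta_0,c_0>0$ such that $3\bar P-\bar W_{\delta_0}\le-c_0$. Apply Lemma \ref{key}, and note that the left side of \eqref{keyeq} is positive. If $\delta\le\delta_0$, we get $c_0T\le C_AT^{11/12}$. If $\delta>\delta_0$, we get $\delta_0\le C_AT^{-1/4}$. In both cases $T\le C_A$.

Let $\gamma<\frac43$, $E_0\le E_*$ and $W_0>W_*$. By Lemma \ref{well}, $W>W_*$ and $E\le E_*-\epsilon_0$ for a.e.\ $t>t_0$. Since $3P=(E+W-K)/q$ and $E_*=(q-1)W_*$, \eqref{virial} gives
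\[
Z'\le2K+\frac{E-(q-1)W}q\le2K-\frac{\epsilon_0}q\qquad\text{for a.e.\ }t>t_0 .
\]
Let $T\ge1+2t_0$. By \eqref{virial} and \eqref{energy}, $Z(T)\ge-C_AT^{1/3}$. Integrating over $(t_0,T)$ and using \eqref{moreq}, we obtain
\[
\frac{\epsilon_0T}{2q}\le Z(t_0)+C_AT^{1/2}.
\]
Again $T\le C_A$, and the proof is complete. \qed

\end{document}
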